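\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ns}{{\mathrm N_{\mathrm s}}}
\newcommand{\Nf}{{\mathrm N_{\mathrm f}}}
\newcommand{\Oh}{{\mathcal O}}

\begin{document}

\begin{center}
{\large\textbf{The accuracy of equation-free projection\\
to a slow manifold: a proof by rescaling}}\\[1ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
In [A.~Zagaris, C.~W.~Gear, T.~J.~Kaper, and I.~G.~Kevrekidis,
\emph{M2AN} \textbf{43} (2009) 757--784], it was proved that setting the
$(m+1)$-st time derivative of the fast variables to zero determines the slow
manifold of a fast--slow system through order $\eps^m$. This article gives a
short proof of that theorem, based on one substitution. When the displacement
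from the slow manifold is measured in units of $\eps^{m+1}$, the derivative
condition becomes a nonsingular linear equation plus an $\Oh(\eps)$
perturbation. Solving it yields the root and its accuracy together, as well as
the leading term of the error. The same formula also determines the stability
of the associated iteration and the effect of forward differencing.
\end{abstract}

\section{Introduction}

In a system with widely separated time scales, the fast variables often relax
to values dictated by the slow ones. The states reached in this way form a slow
manifold, and a simulation started on it is free of fast transients. Many
methods exist for locating this manifold, among them the ILDM and CSP methods
and the Fraser--Roussel iteration; see \cite{GKKZ,KK} for references. We are
concerned with the zero-derivative principle, which can be used even when the
system is available only through a black-box integrator.

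\subsection{The zero-derivative principle for explicit fast--slow systems}

Consider the system
\begin{equation}
x'=f(x,y,\eps),\qquad \eps y'=g(x,y,\eps),
\qquad x\in\R^\Ns,\quad y\in\R^\Nf,
\label{sys}
\end{equation}
with $f$ and $g$ of class $C^\infty$ and $0<\eps\ll1$. The critical manifold
is the graph of a smooth function $h_{[0]}$, defined on an open neighborhood
$\Omega$ of a compact set $K$, and we assume that
\begin{equation}
g(x,h_{[0]}(x),0)=0,\qquad
A(x)\equiv(D_yg)(x,h_{[0]}(x),0)\ \mbox{ is invertible}
\label{hyp}
\end{equation}
for $x\in\Omega$. In the attracting case studied in \cite{ZGKK}, the
eigenvalues of $A$ have negative real parts.

Given $m\ge0$ and a value $x_0\in K$, Gear, Kaper, Kevrekidis, and Zagaris
\cite{GKKZ} proposed to select $y$ by the $(m+1)$-st derivative condition
\begin{equation}
\left(\frac{d^{m+1}y}{dt^{m+1}}\right)(x_0,y)=0,
\label{cond}
\end{equation}
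in which the derivative is taken along the solution through $(x_0,y)$. The
root is sought as a fixed point of the map
\begin{equation}
F_m(y)=y-(-H)^{m+1}\left(\frac{d^{m+1}y}{dt^{m+1}}\right)(x_0,y),
\label{Fm}
\end{equation}
where $H>0$ is a step size of order $\eps$. The main theorem of Zagaris, Gear,
Kaper, and Kevrekidis \cite[Theorem~2.1]{ZGKK} says that (\ref{cond}) has a
root which agrees with the slow manifold through order $\eps^m$.

\subsection{Earlier analyses of the derivative condition}

The principle descends from the bounded derivative principle of Kreiss
\cite{Kreiss} and from an initialization scheme of Lorenz \cite{Lorenz}. It
was justified in \cite{GKKZ} by expanding the solution into an outer part and
a boundary layer and showing that the layer terms vanish, one order after
another. The proof in \cite{ZGKK} constructs each root from the preceding one.
It uses a proposition on approximate normal spaces, an auxiliary equation with
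a frozen gradient, a lemma on the form of the derivatives at a general point,
and an approximation theorem from \cite{Carr}. Later, Beno\^{\i}t, Br{\o}ns,
Desroches, and Krupa \cite{BBDK} extended the principle to other test
functions. Burby and Klotz \cite{BK} gave a new proof, which starts from the
smallness of fast-time derivatives on the formal slow manifold. (We have had
only partial access to the arguments in these last two works and do not
compare with them line by line.)

Our proof owes two observations to this literature. Derivatives of the slow
part of a solution are of moderate size \cite{Kreiss,GKKZ,BK}, and each
derivative multiplies the fast part by $A/\eps$ to leading order
\cite{GKKZ,ZGKK}. The device we add, subtracting a truncated expansion and
rescaling what is left, is the classical way of treating remainders in
singular perturbation theory; see, for instance, \cite{OM}. Our contribution
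is to apply it to the derivative condition, which it makes linear.

\subsection{Statement of the main results}

First, we prove the theorem of \cite{ZGKK} and identify the leading term of
the error, see Theorem~\ref{t1}. The proof treats each $m$ directly and uses
only Taylor's formula, the chain rule, and the contraction mapping and implicit
function theorems. Second, we read off the stability criterion for
(\ref{Fm}) from the same calculation, see Theorem~\ref{t2}. Finally, we carry
the result over to forward differences, see Theorem~\ref{t3}. The proof of
Theorem~\ref{t1} does not depend on these two supplements.

We recall how the expansion of the slow manifold is defined. A graph
$y=h(x,\eps)$ is invariant when
\[
{\mathcal R}[h]\equiv g(x,h,\eps)-\eps\,(D_xh)\,f(x,h,\eps)=0 .
\]
By (\ref{hyp}), ${\mathcal R}[h_{[0]}]=\Oh(\eps)$. For $k\ge1$, adding
$\eps^kq(x)$ to a smooth function that equals $h_{[0]}$ at $\eps=0$ changes
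${\mathcal R}$ by $\eps^kAq+\Oh(\eps^{k+1})$. Since $A$ is invertible, there
are unique smooth functions $h_{[1]},h_{[2]},\ldots$ on $\Omega$ such that
\begin{equation}
{\mathcal R}\Bigl[\,\sum_{i=0}^k\eps^ih_{[i]}\Bigr]=\Oh(\eps^{k+1}),
\qquad k=0,1,\ldots\,.
\label{inv}
\end{equation}
The series $\sum_i\eps^ih_{[i]}$ is the asymptotic expansion of the slow
manifold $h$ of \cite{Fenichel,ZGKK}. Our proofs use only (\ref{inv}), and no
invariant manifold theory.

\section{Existence of the root $h_m$ and its distance from $h$}
\label{s2}

Fix $m\ge0$, and write
\[
n=m+1,\qquad
b(x)=\Bigl(f(x,h_{[0]}(x),0)\cdot\nabla_x\Bigr)^{n}h_{[0]}(x).
\]
Thus $b$ is the $n$-th time derivative of $h_{[0]}$ under the reduced flow.

\begin{theorem}\label{t1}
Assume (\ref{hyp}). For all sufficiently small $\eps>0$, the derivative
condition (\ref{cond}) has an isolated root $y=h_m(x,\eps)$ for every $x$ in a
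neighborhood of $K$. The function $h_m$ is smooth in $(x,\eps)$ up to and
including $\eps=0$, so that its graph is an $\Ns$-dimensional manifold and it
has an asymptotic expansion to all orders. Uniformly on $K$,
\begin{equation}
h_m=\sum_{i=0}^{m}\eps^ih_{[i]}
+\eps^{m+1}\left(h_{[m+1]}-A^{-(m+1)}b\right)+\Oh(\eps^{m+2}).
\label{main}
\end{equation}
In particular, the expansions of $h_m$ and $h$ coincide through order $\eps^m$.
\end{theorem}

This contains Theorem~2.1 of \cite{ZGKK}, and it adds the value of the
$\eps^{m+1}$ coefficient. In the proof, $\Oh(\eps^k)$ stands for $\eps^k$
times a function of $(x,u,\eps)$ that is smooth near
$\Omega\times\R^\Nf\times\{0\}$. This is the form in which Taylor's formula
supplies its remainders. A dot denotes $d/d\tau$, where $\tau=t/\eps$.

\begin{proof}
\emph{The substitution.} Replace $y$ by the variable $u$ defined through
\begin{equation}
y=p(x,\eps)+\eps^nu,\qquad p=\sum_{i=0}^{n}\eps^ih_{[i]} .
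\label{sub}
\end{equation}
Taylor expansion about $y=p$ gives
\[
\eps^n\dot u=g(x,y,\eps)-\eps(D_xp)f(x,y,\eps)
={\mathcal R}[p]+\eps^nAu+\Oh(\eps^{n+1}),
\]
and ${\mathcal R}[p]=\Oh(\eps^{n+1})$ by (\ref{inv}). Hence (\ref{sys}) becomes
\begin{equation}
\dot x=\eps f(x,p,\eps)+\Oh(\eps^{n+1}),\qquad
\dot u=A(x)u+\Oh(\eps).
\label{new}
\end{equation}

\emph{The derivative.} The right members of (\ref{new}) are smooth, so the
$\tau$-derivative of an $\Oh(\eps^k)$ term is again $\Oh(\eps^k)$. For a
smooth function $\psi(x,\eps)$, put $V\psi=(D_x\psi)f(x,p,\eps)$, which also
depends on $(x,\eps)$ only. By (\ref{new}),
\[
\frac{d\psi}{d\tau}=\eps V\psi+\Oh(\eps^{n+1}),\qquad
\frac{d}{d\tau}\bigl(A^ku\bigr)=A^{k+1}u+\Oh(\eps).
\]
Using each rule $n$ times, and noting that $V^np=b$ at $\eps=0$, we obtain
$d^np/d\tau^n=\eps^nb+\Oh(\eps^{n+1})$ and $d^nu/d\tau^n=A^nu+\Oh(\eps)$.
Since $y=p+\eps^nu$ and $t=\eps\tau$, it follows that
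\begin{equation}
\boxed{\ \frac{d^ny}{dt^n}=A(x)^nu+b(x)+\Oh(\eps).\ }
\label{key}
\end{equation}

\emph{The root.} By (\ref{key}), the derivative condition reads
\[
u=-A^{-n}b+\eps\,r(x,u,\eps),\qquad r\ \mbox{smooth}.
\]
Let $x$ range over a compact neighborhood of $K$ in $\Omega$, and take
$\rho>\max\|A^{-n}b\|$. For $|\eps|$ small, uniformly in $x$, the right member
maps the ball $\|u\|\le\rho$ into its interior, and $\|\eps D_ur\|\le1/2$ on
this ball. It therefore has exactly one fixed point $U(x,\eps)$ there, and $U$
is smooth by the implicit function theorem. As $U=-A^{-n}b+\Oh(\eps)$, the
function $h_m=p+\eps^nU$ has all the stated properties.
\end{proof}

\paragraph{Remark.}
The order in Theorem~\ref{t1} cannot be improved, since the error is
$-\eps^{n}A^{-n}b$ to leading order. For example, for $x'=1$,
$\eps y'=\chi(x)-y$, one has $A=-1$, $b=\chi^{(n)}$, and
$h_{[i]}=(-1)^i\chi^{(i)}$. Here (\ref{key}) holds without remainder, and
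$h_m=\sum_{i=0}^m(-\eps)^i\chi^{(i)}$ exactly.

\section{Stability of the fixed point and choice of the tolerance}
\label{s3}

In this section, we derive the stability criterion of
\cite[Theorem~3.1]{ZGKK} from (\ref{key}).

\begin{theorem}\label{t2}
Fix $x_0\in K$ and $\kappa=H/\eps>0$. For all sufficiently small $\eps>0$, the
fixed point $h_m(x_0,\eps)$ of $F_m$ is exponentially attracting if every
eigenvalue $\lambda=|\lambda|e^{i\theta}$ of $A(x_0)$ satisfies
\begin{equation}
(\kappa|\lambda|)^{m+1}<2\cos\bigl((m+1)(\theta-\pi)\bigr).
\label{stab}
\end{equation}
It is unstable if some eigenvalue satisfies the opposite strict inequality.
\end{theorem}

\begin{proof}
Let $\ell(x,y,\eps)=\eps^n\,d^ny/dt^n=(\eps f\cdot\nabla_x+g\cdot\nabla_y)^ny$.
Differentiating (\ref{key}) with respect to $u$, we find
\begin{equation}
(D_y\ell)(x,p+\eps^nu,\eps)=A^n+\Oh(\eps).
\label{jac}
\end{equation}
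Thus $DF_m=I-(-\kappa A)^n+\Oh(\eps)$ at the fixed point. As $\eps\to0$, its
eigenvalues tend to $1-\zeta$, with
$\zeta=(\kappa|\lambda|)^ne^{in(\theta-\pi)}$. The claim follows from
$|1-\zeta|^2=1+|\zeta|\,(|\zeta|-2\cos\arg\zeta)$.
\end{proof}

\paragraph{Remark.}
The function $\ell$ is smooth at $\eps=0$, so (\ref{jac}) gives
$(D_y\ell)(x,h_{[0]},0)=A^n$. Hence there is a $\delta>0$ such that
$\|I-A^{-n}D_y\ell\|\le1/2$ whenever $x\in K$, $\|y-h_{[0]}(x)\|\le\delta$,
and $|\eps|\le\delta$. For such $y$ and small $\eps$, the mean value inequality
yields
\[
\|y-h_m\|\le2\|A^{-n}\ell\|\le2\kappa^{-n}\|A^{-n}\|\,\|F_m(y)-y\| .
\]
Consequently, $h_m$ is the only root in a neighborhood of the critical
manifold that does not shrink with $\eps$. Moreover, an iteration that is
stopped in this neighborhood with a tolerance of order $\eps^{m+1}$ returns a
point within $\Oh(\eps^{m+1})$ of the slow manifold, as in
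\cite[Section~5]{ZGKK}.

\section{Forward differences in place of derivatives}
\label{s4}

With a black-box integrator, one replaces the derivative in (\ref{cond}) and
(\ref{Fm}) by $\hat H^{-n}\Delta^ny$. Here $\Delta^ny$ is the $n$-th forward
difference, with step $\hat H=s\eps$, of the $y$-component of the solution
through $(x,y)$. We denote the resulting map by $\hat F_m$, and we set
\[
B(x,s)=\int_0^1Ae^{s\sigma A}\,d\sigma=\frac{e^{sA}-I}{s},
\qquad \eta=\frac{H}{\hat H}.
\]

\begin{theorem}\label{t3}
Assume that the eigenvalues of $A$ have negative real parts, and fix $s_0>0$.
For all sufficiently small $\eps>0$, all $x\in K$, and all $0<s\le s_0$, the
equation $\Delta^ny=0$ has an isolated root
\[
\hat h_m=\sum_{i=0}^{m}\eps^ih_{[i]}
+\eps^{m+1}\left(h_{[m+1]}-B^{-(m+1)}b\right)+\Oh(\eps^{m+2}).
\]
For fixed $s$ and $\eta$, the Jacobian of $\hat F_m$ at this root is
$I-\eta^n(I-e^{sA})^n+\Oh(\eps)$.
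\end{theorem}

\begin{proof}
By $n$ applications of the fundamental theorem of calculus,
$\hat H^{-n}\Delta^ny$ is the average over $\sigma\in[0,1]^n$ of $d^ny/dt^n$
at the fast time $\tau=s(\sigma_1+\cdots+\sigma_n)$. The flow of (\ref{new})
depends smoothly on $(x,u,\eps,\tau)$, and it equals $(x,e^{\tau A}u)$ at
$\eps=0$. Averaging (\ref{key}) therefore gives
\begin{equation}
\hat H^{-n}\Delta^ny=B^nu+b+\Oh(\eps),
\label{keyd}
\end{equation}
with a remainder that is smooth also in $s\in[0,s_0]$. On this interval $B$ is
invertible, because its eigenvalues are $(e^{s\lambda}-1)/s\ne0$ for $s>0$ and
$\lambda\neq0$ for $s=0$. The last step in the proof of Theorem~\ref{t1} now
applies, with $B$ in place of $A$ and with $s$ as a further parameter.
Differentiating (\ref{keyd}) with respect to $u$ and using
$-(H/\eps)B=\eta(I-e^{sA})$, we obtain the Jacobian.
\end{proof}

The limiting multipliers are thus $1-\eta^n(1-e^{s\lambda})^n$. The stability
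regions described in \cite[Section~6]{ZGKK} are the sets on which these
numbers have modulus less than one.

\section{Conclusions and Discussion}

We have reproved the accuracy theorem for the zero-derivative principle by
computing the derivative on the scale $\eps^{m+1}$, where the root lies. On
that scale, the slow and fast parts of the solution make contributions of
equal size, $b$ and $A^{m+1}u$, and the remaining terms are $\Oh(\eps)$.

This accounts for the brevity of the argument. In the original variables, one
has to estimate the derivative on the slow manifold, show that its Jacobian is
invertible, and then convert the estimate into a bound on the distance to the
root. After the substitution (\ref{sub}), the leading-order equation is
linear, and every bounded solution $u$ has the required accuracy by the
definition of $u$. No expansions need to be compared, and the roots for smaller
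$m$ play no part.

Like \cite{ZGKK}, this article deals with systems in explicit fast--slow form.
For the iteration with general observables, we refer to \cite{ZVGKK}.

\end{document}
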